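# Exact single-pulse entangling gates for exchange-only spin qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous exchange pulses have shortened the single-qubit gates of exchange-only (EO) spin qubits. Entangling gates still rely on long sequences, because earlier single-pulse proposals are perturbative and depend on a gauge spin that experiments leave random. We prove that one pulse of nonnegative Heisenberg couplings implements any controlled-phase gate exactly, up to single-qubit rotations, with no leakage and no action on the gauge spins. For the controlled-Z (CZ) gate, this lowers the depth from nine time steps to one. A second pulse gives a CZ that cannot spread existing leakage. For two neighboring triangular qubits in a planar array, we give closed-form couplings for a single-pulse entangling gate and a three-pulse CZ. All results are analytic.

## Introduction

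Electron spins in semiconductor quantum dots can be coupled by fast, voltage-controlled exchange [1]. An EO qubit stores its state in three spins, so that this interaction suffices for all logic [2]. The encoding also contains a spin-1/2 gauge degree of freedom, which standard initialization leaves random. A useful gate must perform the same logical operation for every gauge state.

This requirement makes entangling gates long. The Fong–Wandzura CNOT uses 22 pairwise pulses in 13 time steps [3]. Up to single-qubit rotations, the shortest pairwise sequences we know of take 11 steps on a line and 9 steps with all pairs connected [4]. A general controlled-phase gate took 39 pulses in Ref. [5], later reduced by a factor of about 1.5 [6]. Gates that limit the spread of leakage have used 44 pulses [7]. Subsequent work has optimized durations and layouts [8,9], and a recent silicon processor still derives its entangling gates from the Fong–Wandzura sequence [10].

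The always-on exchange-only (AEON) approach activates non-commuting couplings together [11]. Broz, Hoke, Acuna, and Petta demonstrated it in a triangular device, reducing the mean depth of a single-qubit Clifford gate from 2.7 to 1.9 pulses at a fidelity of 99.86% [12]. They later operated all three couplings at once [13]. For two qubits, the known single-pulse gates use a weak interqubit coupling and a fixed gauge state, and they suppress leakage only perturbatively [11,14,15]. Van Meter and Knill obtained gauge independence with simultaneous pulses, but their gates are approximate and take many steps [16]. Heinz *et al.* compressed three-spin parts of existing sequences [17]. Other short gates change the physical resources, using ring exchange (five pulses) [18], spin-orbit coupling [19], or four spins per qubit [20].

Here we show that one pulse is enough for an exact, gauge-independent entangling gate between three-spin qubits. To our knowledge this is the first such construction. Any single-qubit gate takes at most two pulses [21], and any entangling gate completes a universal set [22]. The depth reduction of Ref. [12] therefore extends to a universal gate set, including in planar arrays of triangular qubits. The advance is in gate depth and exactness. We report no measurements or simulations, and we claim no improvement in measured fidelity.

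## Device Physics

Qubit A occupies dots 1–3 and qubit B occupies dots 4–6. With $\hbar=1$, the Hamiltonian is

$$
H(t)=\sum_{i<j}J_{ij}(t)\left(\mathbf S_i\cdot\mathbf S_j-\tfrac14\right)=-\sum_{i<j}J_{ij}(t)\,\Pi_{ij},\tag{1}
$$

where $\Pi_{ij}$ projects spins $i$ and $j$ onto their singlet. We require $J_{ij}\ge0$.

A *pulse* is an interval in which all couplings share one envelope: $J_{ij}(t)=2\pi w_{ij}f(t)$ with $f\ge0$ and $\int f\,dt=1$. For any such envelope, the evolution is

$$
U=e^{2\pi iK},\qquad K=\sum_{i<j}w_{ij}\Pi_{ij}.\tag{2}
$$

This is the pulse model of Ref. [12]. One time step of a conventional sequence also counts as one pulse. The *depth* of a gate is its number of pulses. With rectangular envelopes and couplings limited to $J_{\max}$, a pulse lasts $2\pi\max_{ij}w_{ij}/J_{\max}$.

Each qubit is encoded in the states of total spin $1/2$, which factor into a logical qubit and a gauge spin. States of total spin $3/2$ are leaked. We write $\mathbf S_A$ and $\mathbf S_B$ for the two total spins and set $\mathbf L=\mathbf S_4+\mathbf S_5$. The logical states $|0\rangle$ and $|1\rangle$ of B have $L=0$ and $L=1$. All leaked states of B have $L=1$.

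We call a gate *exact* if it preserves the encoded space and acts there as a logical unitary times the identity on both gauge spins. We call it *leakage-controlled* if it also commutes with $\mathbf S_A^2$ and $\mathbf S_B^2$ on the full 64-dimensional space. Such a gate cannot pass leakage from either qubit to the other. Logical gates are specified up to single-qubit rotations, with $\mathrm{CP}(\varphi)=\mathrm{diag}(1,1,1,e^{i\varphi})$ and $\mathrm{CZ}=\mathrm{CP}(\pi)$.

We consider two layouts. In the *dense* layout, dots 4 and 5 each couple to all three dots of A. The *planar* layout consists of two triangles on a triangular lattice:

- Dot 1 is at $(0,0)$, and dots 2 and 3 are at $(-\sqrt3/2,\pm1/2)$.
- Dots 4 and 5 are at $(\sqrt3/2,\pm1/2)$, and dot 6 is at $(\sqrt3,0)$.

Only nearest neighbors couple in this layout, so the interqubit links are 1–4 and 1–5.

## Entangling Gates with Simultaneous Exchange Couplings

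Following Ref. [5], we act on five spins and conserve $L$. We choose

$$
w_{k4}=w_{k5}=x_k\quad(k=1,2,3),\qquad (w_{23},w_{13},w_{12})=(y_1,y_2,y_3),\tag{3}
$$

with all other weights zero. Let $X=\sum_kx_k$, and let $K_A$ be the part of $K$ internal to A.

When $L=0$, the interqubit terms reduce to the constant $X/2$, and A undergoes the single-qubit rotation $V=e^{2\pi iK_A}$. When $L=1$, the dynamics split according to the total spin $F$ of dots 1–5. Encoded states of A occur only for $F=1/2$ and $F=3/2$. In each of these sectors, $K$ is a $3\times3$ matrix $K_F$ that mixes the two logical states with a leaked state.

Suppose that *all six eigenvalues of $K_{1/2}$ and $K_{3/2}$ equal one number $\kappa$ modulo 1*. Every state in these sectors then returns to itself with the same phase. For $S_A=1/2$ this gives

$$
U=e^{i\pi X}\,V\otimes\Pi_{45}+e^{2\pi i\kappa}\,\mathbb 1\otimes(1-\Pi_{45}).\tag{4}
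$$

Equation (4) is an exact $\mathrm{CP}(\varphi)$ gate, where $\varphi/2\pi$ is the splitting of the two logical eigenvalues of $K_A$.

Timing a pulse so that unwanted evolution completes whole cycles is an established idea [17,23]. What makes it useful here is the number of conditions. Making six eigenvalues congruent imposes five conditions on the six weights, which leaves room to tune $\varphi$. The following constructions, proved in Methods, show that solutions exist with physical signs.

**Gate I: any controlled phase in one pulse.** Up to single-qubit rotations, it suffices to treat $\varphi\in[\pi,2\pi]$. Set $h=\varphi/4\pi$ and $\theta_k=2\pi(k-1)/3$, and take

$$
x_k=\tfrac23+2r\cos(\theta-\theta_k),\qquad
y_k=\tfrac23+2\delta+\tfrac43h\sin(\theta-\theta_k),\tag{5}
$$

where $r>0$, $\theta$, and $\delta$ satisfy

$$
6r^2=1-h^2-3\delta^2,\tag{6}
$$

$$
\cos3\theta=\frac{\delta(1-4\delta^2)}{5r^3},\qquad
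\sin3\theta=\frac{3\delta}{5h}\left(1+\frac{h^2-\delta^2}{r^2}\right).\tag{7}
$$

*For every $\varphi\in[\pi,2\pi]$, these equations have a solution with $1/10<\delta<1/4$. All nine nonzero weights lie in $(0,11/6)$, and the pulse is an exact $\mathrm{CP}(\varphi)$ gate in the dense layout.*

For CZ, eliminating $r$ and $\theta$ gives a quartic in $z=16\delta^2$:

$$
81z^4-936z^3+3730z^2-6128z+3125=0.
$$

Its root $z\approx0.90131$ yields

$$
x\approx(1.3662,\ 0.4481,\ 0.1857),\qquad y\approx(1.2119,\ 0.8239,\ 1.3882).\tag{8}
$$

The proof does not depend on these decimals.

**Gate II: a leakage-controlled CZ in two pulses.** Apply Gate I with $\cos\varphi=-1/3$. Follow it by a pulse with $x'_k=2-x_{k+1}$ and $y'_k=2-y_{k+1}$, with indices taken cyclically. *The result is an exact CZ that acts as the identity whenever either qubit is leaked.*

## Gates in a Planar Array

The dense layout needs couplings beyond nearest neighbors on a planar lattice. The next two gates need only the planar layout.

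**Gate III: a leakage-controlled entangling gate in one pulse.** Take

$$
w_{14}=w_{15}=\frac{10}{3},\qquad w_{23}=\frac{13}{5},\qquad w_{13},\,w_{12}=\frac{36\pm12\sqrt3}{5}.\tag{9}
$$

*This pulse is an exact, leakage-controlled $\mathrm{CP}(\varphi)$ gate with $\varphi=2\pi(\sqrt{73}-8)\approx1.088\pi$. Two such pulses, separated by one pulse of $J_{23}$, give an exact leakage-controlled CZ.*

**Gate IV: a faster CZ in three pulses.** For $j=4$ or $5$, let $R_j$ be the pulse with

$$
w_{1j}=1,\qquad w_{23}=\frac54,\qquad w_{13},\,w_{12}=\frac{9\pm\sqrt{21}}{8}.\tag{10}
$$

It swaps spin $j$ with the gauge spin of A, conditioned on the logical state of A. *The sequence $R_4R_5R_4$ is an exact CZ. If only the link 1–4 is available, the same gate takes five pulses.*

The three-fold pattern in Gate IV is due to Zeuch and Bonesteel, who identified it inside the Fong–Wandzura sequence [6,24]. Their four-spin building block takes six pairwise pulses. The new element is Eq. (10), which realizes an equivalent block in one pulse.

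## Gate Depth and Error Sensitivity

Table I compares the constructions with earlier exact gates.

**Table I.** Exact entangling gates, up to single-qubit rotations. The duration $\tau$ assumes rectangular pulses and excludes idle time. LC marks gates proved here to be leakage-controlled. The bound in the second row counts $\pi/2$ for each of nine $\sqrt{\mathrm{SWAP}}$ steps.

| Construction | Operation | Layout | Depth | $J_{\max}\tau$ |
|---|---|---|---|---|
| Refs. [3,4] | CZ | linear | 11 | – |
| Ref. [4] | CZ | all pairs | 9 | $\ge4.5\pi$ |
| Gate I | CZ | dense | **1** | $2.78\pi$ |
| Gate I | any $\mathrm{CP}(\varphi)$ | dense | **1** | $<11\pi/3$ |
| Gate II | CZ, LC | dense | **2** | $<23\pi/3$ |
| Gate III | $\mathrm{CP}(1.088\pi)$, LC | planar | **1** | $22.7\pi$ |
| Gate III, twice | CZ, LC | planar | **3** | $46.1\pi$ |
| Gate IV | CZ | planar | **3** | $10.2\pi$ |
| Gate IV | CZ | planar, one link | **5** | $12.2\pi$ |

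Gate I improves on the fully connected sequence in both depth and duration. Gate III reaches the minimum possible depth with nearest-neighbor couplings, at the cost of a large pulse area.

Exactness holds within the model of Eq. (2). Real couplings may have unequal transients, which Ref. [12] identified as a likely source of error. For arbitrary deviations $\Delta J_{ij}(t)$, the implemented gate $\tilde U$ obeys

$$
\min_\xi\|\tilde U-e^{i\xi}U\|\le\frac12\sum_{i<j}\int|\Delta J_{ij}(t)|\,dt.\tag{11}
$$

Suppose instead that each link has an independent, static, zero-mean relative error of variance $\sigma^2$. To order $\sigma^2$, the mean infidelity of any pure input is at most

$$
\pi^2\sigma^2\sum_{i<j}W_{ij}^2,\tag{12}
$$

where $W_{ij}$ is the weight of the link summed over all pulses. This is below $82\sigma^2$ for the CZ of Gate I, $1.7\times10^3\sigma^2$ for one pulse of Gate III, and $4.8\times10^2\sigma^2$ for the three-pulse Gate IV.

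These gates populate leaked states during the pulse and empty them at its end. They therefore lack the energy-gap protection against magnetic noise that weakly coupled AEON gates have. Whether they outperform serial sequences in a given device depends on its noise and on its overhead per pulse.

## Conclusion

We have shown that a single pulse of nonnegative exchange couplings implements any controlled-phase gate between three-spin qubits, exactly and for every gauge state. Two pulses give a CZ that cannot spread leakage. In a planar array of triangular qubits, one pulse gives a leakage-controlled entangling gate and three pulses give a CZ.

Gate IV is the closest to present experiments, since each pulse adds only one link to the three-coupling operation of Ref. [13]. Two theoretical questions remain open. The first is whether the planar layout admits an exact CZ in fewer than three pulses. The second is whether other integer spectra give shorter or less noise-sensitive pulses than Eq. (9).

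## Methods

### Spin blocks

All operators below are rotationally invariant, so we suppress total-spin projections.

Let $e_k$ be the logical state of A in which the two spins other than $k$ form a triplet. The logical space is the two-dimensional irreducible representation of the permutations of dots 1–3. We may therefore take $e_k=(\cos\theta_k,\sin\theta_k)^T$, and permuting the dots permutes the $e_k$. Let $e_0$ denote the leaked state, which all these permutations fix. Then $K_Ae_0=0$, and on the logical plane

$$
K_A=\sum_ky_k(1-e_ke_k^T)=
\frac14\begin{pmatrix}3(y_2+y_3)&\sqrt3(y_2-y_3)\\ \sqrt3(y_2-y_3)&4y_1+y_2+y_3\end{pmatrix}.\tag{13}
$$

The interqubit terms in Eq. (3) contain $\Pi_{k4}+\Pi_{k5}=\frac12-\mathbf S_k\cdot\mathbf L$. This equals $1/2$ for $L=0$. For $L=1$ it equals $\frac32Q_k$, where $Q_k$ projects dots $k,4,5$ onto spin $1/2$.

Now fix $L=1$. The sectors $F=1/2$ and $F=3/2$ are each spanned by $e_0$ and the logical plane. The sector $F=5/2$ contains only $e_0$. It is fully symmetric, so $K$ vanishes there.

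For $F=3/2$, dots $k,4,5$ can have spin $1/2$ only if the remaining pair is a triplet, and this coupling is unique. Thus $Q_k$ has rank one, with range spanned by a unit vector $\alpha e_0+\beta e_k$. For $F=1/2$, the same argument applies to spin $3/2$ and the projector $1-Q_k$. Permutation symmetry makes $\alpha$ and $\beta$ independent of $k$. Choosing the phase of $e_0$ in each sector makes both nonnegative.

To find $\alpha$, use $\sum_kQ_k=1-\frac23\mathbf S_A\cdot\mathbf L$. On $e_0$, the operator $\mathbf S_A\cdot\mathbf L$ equals $-1$ for $F=3/2$ and $-5/2$ for $F=1/2$. Hence $3\alpha^2=5/3$ in the first case, and $3-3\alpha^2=8/3$ in the second. The two blocks are

$$
K_{3/2}=K_A+\tfrac32\sum_kx_kv_kv_k^T,\qquad v_k=\tfrac13(\sqrt5\,e_0+2e_k),\tag{14}
$$

$$
K_{1/2}=K_A+\tfrac32X-\tfrac32\sum_kx_ku_ku_k^T,\qquad u_k=\tfrac13(e_0+\sqrt8\,e_k).\tag{15}
$$

### Derivation of Gate I

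*Spectrum.* For a vector $\mathbf a=(a_1,a_2)$, define

$$
M(\mathbf a)=\begin{pmatrix}a_1&-a_2\\-a_2&-a_1\end{pmatrix}.
$$

This matrix is traceless and linear in $\mathbf a$. It satisfies $M(\mathbf a)^2=|\mathbf a|^2$ and $e_ke_k^T=[1+M(e_k)]/2$.

Let $\boldsymbol\eta=\frac13\sum_kx_ke_k$ and $\mathbf h=\frac12\sum_ky_ke_k$. The weights in Eq. (5) give $X=2$ and $\sum_ky_k=2+6\delta$. The vector $\boldsymbol\eta$ has length $r$ and polar angle $\theta$. The vector $\mathbf h$ has length $h$ and polar angle $\theta-\pi/2$. It follows that

$$
\mathbf h\cdot\boldsymbol\eta=0,\qquad
\boldsymbol\eta^TM(\mathbf h)\boldsymbol\eta=r^2h\sin3\theta\equiv p,\qquad
\boldsymbol\eta^TM(\boldsymbol\eta)\boldsymbol\eta=r^3\cos3\theta\equiv s.
$$

On the logical plane, $K_A=1+3\delta-M(\mathbf h)$. Its splitting is $2h=\varphi/2\pi$, as required.

Substitution in Eqs. (14) and (15) gives $K_F=\kappa_F-N_F$, with

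$$
N_F=\begin{pmatrix}2\delta&b\,\boldsymbol\eta^T\\ b\,\boldsymbol\eta&-\delta+M(\mathbf h+c\,\boldsymbol\eta)\end{pmatrix},\qquad
(\kappa_F,b,c)=\begin{cases}(\frac53+2\delta,\,-\sqrt5,\,-1),&F=\frac32,\\[2pt](\frac83+2\delta,\,\sqrt2,\,2),&F=\frac12.\end{cases}\tag{16}
$$

Both $N_F$ are traceless. Since $b^2+c^2=6$ in both sectors, Eq. (6) gives

$$
\tfrac12\operatorname{Tr}N_F^2=3\delta^2+h^2+6r^2=1.
$$

The adjugate of $-\delta+M$ is $-\delta-M$, so

$$
\det N_F=2\delta(\delta^2-h^2-c^2r^2)+b^2(\delta r^2+p+cs).
$$

Explicitly,

$$
\det N_{3/2}=2\delta(\delta^2-h^2)+3\delta r^2+5p-5s,
$$

$$
\det N_{1/2}=2\delta(\delta^2-h^2)-6\delta r^2+2p+4s.
$$

Equations (6) and (7) imply

$$
p=\tfrac35\delta(h^2-\delta^2+r^2),\qquad s=\tfrac15\delta(h^2-\delta^2+6r^2).
$$

With these values both determinants vanish. Each $N_F$ therefore has characteristic polynomial $\lambda^3-\lambda$ and eigenvalues $0,\pm1$. Since $\kappa_{1/2}-\kappa_{3/2}=1$, all six eigenvalues are congruent modulo 1, and Eq. (4) holds.

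*Existence.* Fix $h\in[1/4,1/2]$ and let $\delta$ range over $[1/10,1/4]$. Equation (6) defines $r$ continuously, with $3/32\le r^2<5/32$. Call the right-hand sides in Eq. (7) $f_c$ and $f_s$. Both are positive, and an angle $\theta$ exists exactly when $f_c^2+f_s^2=1$.

At $\delta=1/10$ we have $r^2\ge3/25$, and so

$$
f_c^2\le\frac{16}{75},\qquad f_s\le\frac{3}{50h}+\frac h2<\frac12 .
$$

Thus $f_c^2+f_s^2<1$ at this endpoint.

At $\delta=1/4$ we have $r^2\le1/8$ and $h^2\ge\delta^2$, and so

$$
f_c^2\ge\frac{18}{25},\qquad f_s\ge\frac{3}{20h}\left(\frac12+8h^2\right)\ge\frac35 .
$$

Thus $f_c^2+f_s^2\ge27/25$ at this endpoint. The intermediate value theorem gives a solution with $1/10<\delta<1/4$.

*Positivity.* Equation (5) directly gives $1/5<y_k<11/6$ and $x_k<\frac23+2\sqrt{5/32}<\frac32$. The $x_k$ sum to 2, so at most one of them can be nonpositive. Their product is

$$
x_1x_2x_3=\frac8{27}-2r^2+\frac25\delta(1-4\delta^2)>\frac8{27}-\frac5{16}+\frac3{100}>0.
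$$

All three are therefore positive. ∎

### Derivation of Gate II

The operator

$$
K_{\rm all}=\sum_{i<j\le5}\Pi_{ij}=\frac{35}{8}-\frac{F(F+1)}2
$$

has eigenvalues $0$, $5/2$, and $4$. It commutes with every exchange among dots 1–5, and $e^{4\pi iK_{\rm all}}=1$.

Let $K$ generate the first pulse $U$, and let $C$ be the cyclic permutation of dots 1–3 that takes $k+1$ to $k$. The second pulse has generator

$$
K'=2K_{\rm all}-2\Pi_{45}-CKC^\dagger .
$$

Its weights are positive because those of Gate I are below 2. The three terms commute, and the first two exponentiate to the identity. Hence the second pulse is $U'=CU^\dagger C^\dagger$.

For $L=1$, $U$ is a phase that depends only on $F$, so $U'U=1$. This includes every state in which B is leaked. For $L=0$, we have $U'U=CV^\dagger C^\dagger V$, which is the identity when A is leaked.

On the logical plane, $V$ is proportional to $\cos(\varphi/2)+i\sin(\varphi/2)\,\mathbf n\cdot\boldsymbol\sigma$, with $\mathbf n$ in the $xz$ plane. Conjugation by $C$ turns $\mathbf n$ through $120^\circ$ in that plane. Therefore

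$$
\tfrac12\operatorname{Tr}(CV^\dagger C^\dagger V)=\cos^2\frac\varphi2-\frac12\sin^2\frac\varphi2=\frac{1+3\cos\varphi}{4}.
$$

This vanishes at $\cos\varphi=-1/3$. The conditional operation is then a $\pi$ rotation, so the gate is a CZ. ∎

### Derivation of Gate III

Let $q(\lambda)$ be the characteristic polynomial of the matrix in Eq. (13), and let $\nu$ be its lower-right entry. For $v=\alpha e_0+\beta e_1$ and real $t$, the matrix determinant lemma gives

$$
\det(\lambda-K_A-t\,vv^T)=\lambda q(\lambda)-t\left[\alpha^2q(\lambda)+\beta^2\lambda(\lambda-\nu)\right].\tag{17}
$$

For the weights in Eq. (9),

$$
K_A=\frac15\begin{pmatrix}54&18\\18&31\end{pmatrix},\qquad q(\lambda)=\lambda^2-17\lambda+54,\qquad \nu=\frac{31}{5}.
$$

Here $\frac32x_1=5$ and $x_2=x_3=0$. Apply Eq. (17) to $K_{3/2}$ with $(t,\alpha^2,\beta^2)=(5,\frac59,\frac49)$, and to $K_{1/2}-5$ with $(t,\alpha^2,\beta^2)=(-5,\frac19,\frac89)$. The characteristic polynomials are

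$$
\lambda^3-22\lambda^2+115\lambda-150=(\lambda-2)(\lambda-5)(\lambda-15),
$$

$$
\lambda^3-12\lambda^2+17\lambda+30=(\lambda+1)(\lambda-3)(\lambda-10).
$$

The $L=1$ spectrum of $K$ is thus $\{4,8,15\}$, $\{2,5,15\}$, and $\{0\}$ for $F=1/2$, $3/2$, and $5/2$. All seven eigenvalues are integers. Equation (4) therefore holds with $\kappa=0$ on the entire Hilbert space. Both $V$ and $\Pi_{45}$ commute with $\mathbf S_A^2$ and $\mathbf S_B^2$, so the gate is leakage-controlled. The roots of $q$ differ by $\sqrt{73}$, which gives the stated $\varphi$.

To obtain a CZ, insert $Z=e^{i\gamma\Pi_{23}}$ between two copies of the pulse. The operation on A for $L=0$, relative to that for $L=1$, is $Z^\dagger VZV$ up to a phase. This is a product of two rotations by $\varphi$, about axes $\mathbf n'$ and $\mathbf n$. Its trace vanishes when $\mathbf n\cdot\mathbf n'=\cot^2(\varphi/2)$, a number close to $0.0194$.

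The matrix $K_A$ gives $n_z^2=529/1825$, and

$$
\mathbf n\cdot\mathbf n'=n_z^2+(1-n_z^2)\cos\gamma .
$$

Because $n_z^2<1/2$, this expression takes every value in $[0,1]$ as $\gamma$ varies. A solution therefore exists, at $\gamma\approx0.624\pi$. ∎

### Derivation of Gate IV

For the weights in Eq. (10),

$$
K_A=\frac1{16}\begin{pmatrix}27&3\sqrt7\\3\sqrt7&29\end{pmatrix},\qquad q(\lambda)=\lambda^2-\frac72\lambda+\frac{45}{16},\qquad\nu=\frac{29}{16}.
$$

The generator $K_A+\Pi_{1j}$ conserves the total spin $G$ of dots $1,2,3,j$. Encoded states of A have $G=0$ or $G=1$.

The $G=1$ sector is spanned by $e_0$ and the logical plane. A singlet on $(1,j)$ forces a triplet on $(2,3)$, so $\Pi_{1j}$ projects onto a single vector $\alpha e_0+\beta e_1$. On $e_0$ we have $\sum_k\Pi_{kj}=\frac34-\mathbf S_A\cdot\mathbf S_j=2$, so symmetry gives $\alpha^2=2/3$. Equation (17) with $t=1$ becomes

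$$
\lambda^3-\tfrac92\lambda^2+\tfrac{23}4\lambda-\tfrac{15}8=(\lambda-\tfrac12)(\lambda-\tfrac32)(\lambda-\tfrac52).
$$

Hence $R_j=-1$ throughout this sector.

The $G=0$ sector is the logical plane alone. There $\Pi_{1j}=\Pi_{23}$, because the two pairs must have equal spin. The generator is

$$
\frac1{16}\begin{pmatrix}27&3\sqrt7\\3\sqrt7&45\end{pmatrix},
$$

with eigenvalues $3/2$ and $3$. Let $|\chi\rangle$ be the eigenvector with eigenvalue 3. It is the same logical state for $j=4$ and $j=5$.

Write $g$ for the gauge spin of A, and $P_{ij}=1-2\Pi_{ij}$ for a swap. The sector $G=0$ is the singlet of $g$ and $j$. For $S_A=1/2$ we therefore have

$$
-R_j=1-2|\chi\rangle\langle\chi|\otimes\Pi_{gj}
=|\chi\rangle\langle\chi|\otimes P_{gj}+(1-|\chi\rangle\langle\chi|)\otimes\mathbb 1 .
$$

The identity $P_{g4}P_{g5}P_{g4}=P_{45}$ now gives

$$
-R_4R_5R_4=1-2|\chi\rangle\langle\chi|\otimes\Pi_{45},
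$$

which is an exact CZ. Finally, $R_5=P_{45}R_4P_{45}$, and $P_{45}$ is the pulse with $w_{45}=1/2$. This gives the five-pulse form with one link. ∎

### Error bounds

Up to a scalar, the error Hamiltonian is $-\sum_{i<j}\Delta J_{ij}(t)(\Pi_{ij}-\frac12)$. Since $\|\Pi_{ij}-\frac12\|=\frac12$, Duhamel's formula gives Eq. (11).

For static relative errors $\epsilon_{ij}$, the first-order error generator in the interaction picture is $\sum_{i<j}\epsilon_{ij}E_{ij}$, where each $E_{ij}$ is Hermitian and $\|E_{ij}\|\le\pi W_{ij}$. To second order in the errors, the infidelity of a pure input equals the variance of this generator in that state. Averaging over independent zero-mean errors removes the cross terms. Bounding each remaining variance by $\|E_{ij}\|^2$ gives Eq. (12).
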